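\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\de}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title[Growth of the cohomology of $E(5,10)$]{Growth of the cohomology of $E(5,10)$ and of Hamiltonian Lie superalgebras}
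\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a $\Z$-graded linearly compact Lie superalgebra $\g$ and a $\g$-module $V$, singular vectors of $V$ are cohomology classes of degree $0$. For $\g=E(5,10)$ they are known, and are rare. We show that the higher cohomology behaves in the opposite way. For every non-zero finite $E(5,10)$-module $V$, including the trivial one, the Gelfand--Fuks cohomology $H^*(\g;V)$ is finite-dimensional in each level, and the logarithm of its dimension up to level $N$ has order exactly $N^{5/6}$. The same holds for the Ext groups from any finite Verma module to $V$. We also find the order of growth of the cohomology of $SHO(m|m)$, $m\geq3$, and of $H(m|n)$, $m\geq 4$, $n\geq1$. In particular, none of these cohomology algebras is finitely generated. The main tool is a comparison of ordinary and semi-infinite cochains, obtained by inverting one odd root at a time.
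\end{abstract}

\section{Introduction}

Kac's list \cite{K} of infinite-dimensional simple linearly compact Lie superalgebras contains ten series and five exceptional examples, all realized by formal vector fields \cite{CK}. The largest exceptional one is $\g=E(5,10)$. It has a grading $\g=\prod_{k\geq-2}\g_k$ with $\g_0=\mathfrak{sl}_5$. We call $k$ the \emph{level}, and keep the word degree for cohomology. We put $\g_+=\prod_{k>0}\g_k$ and $\g_-=\bigoplus_{k<0}\g_k$.

The study of the finite Verma modules $M(\mu)$ over $E(5,10)$ was begun in \cite{KR} and continued in \cite{R}. Cantarini, Caselli and Kac \cite{CCK1} classified their singular vectors, and have since done the same for $E(4,4)$ and $E(3,8)$ \cite{CCK2,CCK3}. In cohomological language, \cite{CCK1} computes $H^0(\g_+;M(\mu))$. This space vanishes in levels above $11$, and it vanishes in all positive levels unless $\mu$ lies in one of three two-parameter families.

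It is natural to ask about the remaining cohomology, and first of all about the continuous, or Gelfand--Fuks, cohomology $H^*(\g)$. For $E(5,10)$ the question has a second source: up to a central extension, $\g$ is the symmetry algebra of twisted eleven-dimensional supergravity \cite{RSW}. The cohomology of $W_n$ is finite-dimensional \cite{GF}, and so is that of $W(m|n)$ in the cases computed in \cite{AF}. Graded subalgebras of finite codimension in $W_n$ have finite-dimensional cohomology in each degree \cite{FKK}. For Hamiltonian vector fields on the plane, Gelfand, Kalinin and Fuks \cite{GKF} found a class of level $8$. Perchik \cite{P} then expressed the Euler characteristics of all levels through an infinite product; see \cite{KM,MF} for later computations. For superalgebras this approach fails at the first step. Odd elements of non-positive level make the cochain complex of a fixed level infinite-dimensional, so that it has no Euler characteristic.

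In the present paper we overcome this obstacle and determine the order of growth of the cohomology. Let $\g$ be $E(5,10)$, or $SHO(m|m)$ with $m\geq3$, or $H(m|n)$ with $m\geq4$ and $n\geq1$, where $m$ always denotes the number of even indeterminates. We prove (Theorem \ref{main1}) that there are $c,C>0$ with
\[
\exp\big(cN^{\frac m{m+1}}\big)\leq\sum_{q\leq N}\sum_{w\leq N}\dim H^q(\g)_w\leq\exp\big(CN^{\frac m{m+1}}\big)
\]
for all large $N$, where $w$ is the level. Up to the constant in the exponent, the cohomology is thus as large as the cochain complex. For $E(5,10)$ we prove more (Theorem \ref{main2}). Each level is finite-dimensional, the estimate holds with coefficients in any non-zero finite module, and the upper growth constant is located within a factor $\sqrt3/2$. The same is true of each $\mathfrak{sl}_5$-multiplicity in $H^*(\g_+;V)$. In particular, any two finite Verma modules, degenerate or not, have non-zero Ext groups in infinitely many degrees.

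The proof has two steps. First we pass from ordinary cochains to a semi-infinite complex, which is finite-dimensional in each level, by inverting one at a time the cochains dual to the negative odd root vectors $Q$. The error made at each step is governed by the homology of $\ad Q$. This homology depends on fewer even indeterminates than $\g$, so the error has a smaller order of growth. Next we show that the generating function of the Euler characteristics of the semi-infinite complex is exponentially large along a suitable complex ray. This is done by the saddle point method on a maximal torus.

Several ingredients have precedents. The homology of $\ad Q$ is the functor of Duflo and Serganova \cite{DS}, and square-zero elements were used by Gruson \cite{G} to prove finiteness of cohomology for finite-dimensional superalgebras. Lemma \ref{ham} is the algebraic form of the non-minimal twist in \cite{RSW}. Our semi-infinite cochains are modelled on the integral forms of \cite{BL}. The constant term formula follows \cite{P}. The asymptotic analysis is in the tradition of \cite{W}, and complex saddles of this kind are familiar from supersymmetric indices \cite{CKKN}. We do not compute individual Betti numbers, and we do not treat $H(2|n)$, for which one estimate in Lemma \ref{local} diverges logarithmically.

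\section{Preliminaries}

Throughout, $\g=\prod_k\g_k$ is one of the following Lie superalgebras over $\C$. The even indeterminates are $x_1,\dots,x_m$, and multiplication by $x_l$ raises the level by $\nu$.

\begin{itemize}
\item[(E)] $\g=E(5,10)$, with $m=5$ and $\nu=2$. The even part consists of the divergence-free formal vector fields, and the odd part of the closed formal $2$-forms. Vector fields act by Lie derivative, and $[\omega,\omega']$ is the field $X$ with $\iota_X(dx_1\wedge\dots\wedge dx_5)=\omega\wedge\omega'$. For homogeneous $f$, the level of $f\de_i$ is $2\deg f-2$ and that of $f\,dx_i\wedge dx_j$ is $2\deg f-1$.

\item[(S)] $\g=SHO(m|m)$, with $m\geq3$ and $\nu=3$. This is the image of $\Delta=\sum_l\de_{x_l}\de_{\xi_l}$ in $\C[[x_1,\dots,x_m]]\otimes\Lambda[\xi_1,\dots,\xi_m]$, modulo constants, with the odd Poisson bracket and reversed parity. We set $\deg x_l=3$ and $\deg\xi_l=2$, and give $f$ the level $\deg f-5$.

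\item[(H)] $\g=H(m|n)$, with $m\geq4$ even, $n\geq1$ and $\nu=1$. This is $\C[[x_1,\dots,x_m]]\otimes\Lambda[\xi_1,\dots,\xi_n]$, modulo constants, with the Poisson bracket that pairs $x_l$ with $x_{m+1-l}$ and $\xi_b$ with $\xi_{n+1-b}$. All indeterminates have degree $1$, and $f$ has level $\deg f-2$.
\end{itemize}

The even part of $\g_0$ is $\mathfrak{sl}_5$, $\mathfrak{sl}_m$ and $\mathfrak{sp}_m\oplus\mathfrak{so}_n$, respectively. Only in case (H) does $\g_0$ have an odd part. Let $\tor$ be the diagonal Cartan subalgebra and $T=T'\times T''$ the corresponding compact torus. The factor $T'$ acts faithfully on the $x_l$ by characters $z_l$ with $\prod z_l=1$. The factor $T''$ is trivial in cases (E) and (S). In case (H) it is the torus of $SO(n)$, and acts on the $\xi_b$ by characters $y_b$. Let $\mathcal W$ be the symmetric group $S_m$ in cases (E) and (S), and the group of sign changes of the coordinates of $\tor$ in case (H). It has no non-zero invariants in $\tor$, and it preserves the character of each $\g_k$, in each parity.

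A \emph{weight vector} is a vector that is homogeneous for the parity, the level and $T$. Its weight is the pair $(k,\alpha)$ of its level and its $T$-weight. The space of weight $(0,0)$ is $\tor$. Writing $\alpha',\alpha''$ for the restrictions of $\alpha$ to $T',T''$, we have
\begin{equation}\label{bounds}
\dim\g_k\leq C(1+|k|)^{m-1},\qquad|\alpha'|\leq C(1+|k|),\qquad|\alpha''|\leq C.
\end{equation}
The letters $c,C$ denote positive constants which may change from line to line.

Fix a small generic $\eta\in\tor$ on which the weights are real, and set
\[
\gamma(k,\alpha)=k+\alpha(\eta).
\]
Small means that $|\alpha(\eta)|\leq(1+|k|)/4$ for all weights of $\g$, so that $\gamma$ has the sign of $k$ when $k\neq0$. Generic means that $\gamma$ separates the weights with $k\leq0$.

\begin{lemma}\label{roots}
No odd weight vector has $\gamma=0$. The odd weight vectors with $\gamma<0$ are the multiples of vectors $Q_1,\dots,Q_s$ such that
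\[
\gamma(Q_i)=-r_i,\qquad r_1>\dots>r_s>0.
\]
For each $i$ there is an odd weight vector $Q_i'$ such that $\ad[Q_i,Q_i']=\pm\de/\de x_l$ for some $l$.
\end{lemma}
\begin{proof}
The odd part of $\bigoplus_{k\leq0}\g_k$ has the following basis of weight vectors: $dx_i\wedge dx_j$ in case (E); $x_i$ and $\xi_i\xi_j$ in case (S); $\xi_b$ and $x_l\xi_b$ in case (H). Their weights are distinct and non-zero. For the last claim use the brackets
\[
[dx_1\wedge dx_2,dx_3\wedge dx_4]=\de_5,\qquad[x_i,\xi_i\xi_j]=\pm\xi_j,\qquad[\xi_{n+1-b},x_l\xi_b]=\pm x_l,
\]
and, in case (E), permutations of the indices.
\end{proof}

\begin{lemma}\label{drop}
If $[Q_i,Q_i]=0$, then the part of level at most $K$ of the homology of $\ad Q_i$ on $\g$ has dimension $O(K^{m-1})$.
\end{lemma}
\begin{proof}
Let $Z$ and $I$ be the kernel and the image of $\ad Q_i$, and let $X=[Q_i,Q_i']$. For $v\in Z$ we have $[X,v]=[Q_i,[Q_i',v]]\in I$. Since $X$ has negative level, $\ad X$ maps $Z_{\leq K}$ to $I_{\leq K}$. Hence $\dim Z_{\leq K}-\dim I_{\leq K}$ is at most the dimension of the kernel of $\de/\de x_l$ on $\g_{\leq K}$, which is $O(K^{m-1})$.
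\end{proof}

We record a weight $(k,\alpha)$ by the monomial $t^kz^\alpha$, where $z\in T$, and we set $u_l=t^\nu z_l$. The characters of the even and odd parts of $\g$ satisfy
\begin{equation}\label{char}
\ch\g_{\bar0}\pm\ch\g_{\bar1}=\frac{P_\pm(t,z)}{\prod_{l=1}^m(1-u_l)}+(\text{a Laurent polynomial}),
\end{equation}
where, with $e_a$ the elementary symmetric polynomials,
\begin{align*}
\text{(E)}\quad P_\pm&=\Big(\sum_lu_l^{-1}-1\Big)\pm t^{-5}\Big(\sum_lu_l-1\Big),\\
\text{(S)}\quad P_\pm&=\sum_{J=0}^{m-1}(\pm1)^{J+1}t^{5(J-1)}\sum_{a=0}^J(-1)^{J-a}e_a(u_1^{-1},\dots,u_m^{-1}),\\
\text{(H)}\quad P_\pm&=t^{-2}\prod_{b=1}^n(1\pm ty_b).
\end{align*}
The first two formulas follow from the formal Poincar\'e lemma. In case (S) this lemma says that the homology of $\Delta$ is spanned by $\xi_1\cdots\xi_m$.

For $y\in T''$ and $j\geq1$, let $p_j(y)$ be the value at $t=1$, $z=(1,y^j)$ of $P_+$ if $j$ is odd, and of $P_-$ if $j$ is even. Put
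\[
p(y)=\sum_{j\geq1}p_j(y)\,j^{-m-1}.
\]
In cases (E) and (S) we have $p_j=0$ for even $j$, while for odd $j$ we have $p_j=8$ and $p_j=2^{m-1}$, respectively. In case (H) we have $p_j(y)=\prod_b(1-(-y_b)^j)$.

\begin{lemma}\label{pmax}
All $p_j$ are non-negative, and $p_1(1)>0$. The function $p$ attains its maximum only at $y=1$. In the standard angular coordinates $\theta$ on $T''$ we have $p(e^{\ii\theta})=p(1)(1-\rho|\theta|^2+o(|\theta|^2))$ for some $\rho>0$.
\end{lemma}
\begin{proof}
Only case (H) needs a proof. The $y_b$ come in conjugate pairs, with one extra $y_b=1$ if $n$ is odd. So $0\leq p_j\leq2^n$. If $n$ is odd, then $p_j=0$ for even $j$, and $p_1(y)=2^n$ only at $y=1$.

If $n$ is even, fix $b$ and write $-y_b=e^{\ii\vartheta}$. Then $p_j(y)\leq2^{n-1}(1-\cos j\vartheta)$, with equality at $y=1$. Moreover,
\[
\sum_jj^{-m-1}\cos j\vartheta=\frac1{m!}\int_0^\infty v^m\sum_je^{-jv}\cos j\vartheta\,dv
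\]
has its only minimum at $\vartheta=\pi$, because the Poisson kernel does. As $b$ is arbitrary, $p$ is maximal only at $y=1$.

The series for $p$ may be differentiated twice. For odd $j$ the quadratic term of $p_j$ is $-2^{n-2}j^2|\theta|^2$. For even $j$ it vanishes unless $n=2$, when it is $j^2|\theta|^2$. Since $\sum_j(-1)^jj^{1-m}<0$, we get $\rho>0$ in all cases.
\end{proof}

\begin{definition}
A \emph{finite module} over $E(5,10)$ is a $\Z$-graded $\g$-module that is finitely generated over $U(\g_-)$.
\end{definition}

The finite Verma modules $M(\mu)=U(\g)\otimes_{U(\g_{\geq0})}F(\mu)$ and their irreducible quotients are finite modules. Here $F(\mu)$ is the irreducible finite-dimensional $\mathfrak{sl}_5$-module of highest weight $\mu$, placed in level $0$.

From now on, $V$ is the trivial module $\C$ in cases (S) and (H), and any non-zero finite module in case (E). Since $V$ will occur as a module of coefficients, \emph{we count a vector of $V$ of level $-k$ and $T$-weight $-\alpha$ with the weight $(k,\alpha)$.}

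\begin{lemma}\label{chV}
We have $\ch V=P_V(t,z)\prod_l(1-u_l)^{-\epsilon}$, where $\epsilon\in\{0,1\}$ and $P_V$ is a Laurent polynomial with $P_V(1,1)>0$. The function $\gamma$ is bounded below on $V$, and the part of $V$ with $\gamma\leq K$ has dimension polynomially bounded in $K$.
\end{lemma}
\begin{proof}
If $V$ is finite-dimensional, take $\epsilon=0$. Otherwise we are in case (E), and $V$ is finitely generated over $\C[\de_1,\dots,\de_5]$. Its support is a closed $SL_5$-stable cone different from $\{0\}$, hence the whole space. So $V$ has positive rank. An equivariant free resolution gives the formula with $\epsilon=1$ and with $P_V(1,1)$ equal to the rank. The last statement holds because each $\de_l$ increases $\gamma$ on $V$.
\end{proof}

\begin{lemma}\label{count}
Consider a free supercommutative algebra whose generators have real gradings, positive for the commuting generators. Suppose that for $K\geq1$ at most $CK^e$ generators have grading at most $K$, where $e\geq1$. Then the gradings of monomials are bounded below, and at most $\exp(C'(1+|S|)^{e/(e+1)})$ monomials have grading at most $S$.
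\end{lemma}
\begin{proof}
The finitely many generators of non-positive grading anticommute, so we may discard them. For $\sigma>0$, the number in question is then at most $e^{\sigma S}\prod_\ell(1-e^{-\sigma\ell})^{-1}$, where $\ell$ runs over the gradings of the generators. The logarithm of the product is $\sum_jj^{-1}\sum_\ell e^{-j\sigma\ell}=O(\sigma^{-e})$. Take $\sigma=(1+|S|)^{-1/(e+1)}$.
\end{proof}

\section{Cochains and semi-infinite cochains}

Choose a topological basis $\{v_a\}$ of $\g$ that consists of weight vectors and contains $Q_1,\dots,Q_s$. Let $c^a$ be the dual generator. It has degree $1$, the weight of $v_a$, and the opposite parity. Thus $c^a$ is a commuting generator if $v_a$ is odd and an anticommuting one if $v_a$ is even. The complex of continuous cochains is $\cC=\C[c^a]\otimes V$, with differential
\begin{equation}\label{diff}
D=\frac12\sum\pm f^a_{bc}\,c^bc^c\frac{\de}{\de c^a}+\sum\pm c^av_a.
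\end{equation}
Here the $f^a_{bc}$ are the structure constants, and the last $v_a$ acts on $V$. The signs will play no role. The operator $D$ preserves weights and raises the degree by $1$. Its cohomology is $H^*(\g;V)$.

Let $\zeta_i$ be the generator dual to $Q_i$. Since $\zeta_i$ is even, the Leibniz rule extends $D$ to each localization $\cC[\zeta_1^{-1},\dots,\zeta_i^{-1}]$, and we still have $D^2=0$. We define complexes $\cC_i$ and $\cL_i$ recursively by $\cC_0=\cC$, $\cL_i=\cC_{i-1}[\zeta_i^{-1}]$, and the exact sequences
\begin{equation}\label{ses}
0\to\cC_{i-1}\to\cL_i\to\cC_i\to0\qquad(1\leq i\leq s).
\end{equation}
A basis of $\cC_i$ is given by the products of a weight basis of $V$ with the monomials in which $\zeta_1,\dots,\zeta_i$ have negative exponents and all other exponents are non-negative. In $\cL_i$ the exponent of $\zeta_i$ is an arbitrary integer. Formula \eqref{diff} holds in all these complexes.

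\begin{definition}
The \emph{semi-infinite complex} is $\cS=\cC_s$.
\end{definition}

For $h\in\tor$, let $\iota_h$ be the contraction with $h$. In all our complexes, $D\iota_h+\iota_hD$ acts on the part of $T$-weight $\alpha$ as $\pm\alpha(h)$. So the cohomology is concentrated in $T$-weight $0$. If $A$ is one of these complexes, we write $A_w$ for its part of $T$-weight $0$ and level $w$, and $A^q_w$ for the part of $A_w$ of degree $q$. We put
\[
h^q_w(A)=\dim H^q(A_w),\qquad h_w(A)=\sum_qh^q_w(A).
\]
Note that $\gamma=w$ on $A_w$.

The order of the $Q_i$ was chosen to make the following observation true. Consider the grading
\[
\ell_i=\gamma+r_i\deg .
\]
It vanishes on $\zeta_i$. It is positive on $\zeta_j^{-1}$ for $j<i$, on $\zeta_j$ for $j>i$, and on all other commuting generators.

\begin{lemma}\label{finite}
{\rm(a)} Each $(\cL_i)^q_w$ is finite-dimensional, and hence so is each $(\cC_i)^q_w$.

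{\rm(b)} We have $\cS_w=0$ for $w\ll0$, and $\dim\cS_w\leq\exp(C(1+|w|)^{m/(m+1)})$. The complex $\cS_w$ is concentrated in degrees $|q|\leq C(1+|w|)$.
\end{lemma}
\begin{proof}
A basis vector of $(\cL_i)^q_w$ has the form $\zeta_i^rb$, where $b$ does not involve $\zeta_i$ and $\ell_i(b)=w+r_iq$. By Lemmas \ref{chV} and \ref{count} there are finitely many such $b$, and $r$ is determined by $b$ and $q$. This proves (a).

For (b), note that $\gamma$ is positive on all $\zeta_j^{-1}$ and on the remaining commuting generators, and apply the same lemmas with $e=m$. The bound on $q$ holds because $\gamma\geq c>0$ on all generators of $\cS$ except finitely many anticommuting ones.
\end{proof}

\section{A first bound}

We now show that the complexes $\cL_i$ have little cohomology. If $[Q_i,Q_i]=0$, let $N_i$ be the homology of $\ad Q_i$ on $\g/\C Q_i$. By an \emph{$N_i$-monomial} we mean a monomial in generators dual to weight vectors that represent a basis of $N_i$. If one of these generators is $\zeta_j$ with $j<i$, it is replaced by $\zeta_j^{-1}$.

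\begin{lemma}\label{wall}
If $[Q_i,Q_i]\neq0$, then $\cL_i$ is acyclic. If $[Q_i,Q_i]=0$, there is a fixed monomial $b_0$ with the following property. For all $q$ and $w$, the number $h^q_w(\cL_i)$ is at most the number of products
\[
\zeta_i^r\,b_0\,b\,v
\]
of $T$-weight $0$, level $w$ and degree $q$, where $r\in\Z$, $b$ is an $N_i$-monomial, and $v$ belongs to a weight basis of $V$.
\end{lemma}
\begin{proof}
Write $Q=Q_i$ and $\zeta=\zeta_i$. Decompose $D=D_2+D_1+D_0+D_{-1}$, where $D_e$ raises the exponent of $\zeta$ by $e$. Let $D_{\rm top}$ be $D_2$ if $[Q,Q]\neq0$, and $D_1$ otherwise. Rescaling $\zeta$ shows that $D_{\rm top}$ is a limit of operators conjugate to non-zero multiples of $D$. So $D_{\rm top}^2=0$, and on each finite-dimensional space $(\cL_i)^q_w$ the rank of $D$ is at least that of $D_{\rm top}$. It is therefore enough to bound the cohomology of $D_{\rm top}$.

If $[Q,Q]\neq0$, then $D_2$ is a non-zero multiple of $\zeta^2\iota_{[Q,Q]}$. Contraction with a non-zero even vector is acyclic, and $\zeta$ is invertible. So $D_2$ is acyclic.

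Let $[Q,Q]=0$, so that $D_2=0$. Write $\cL_i=\C[\zeta^{\pm1}]\otimes B\otimes V$, where $B$ is spanned by the monomials in the other generators. By \eqref{diff},
\[
D_1=\zeta\,(L\otimes1\pm1\otimes Q),
\]
where $L$ is induced by the operator $\ad Q$ on $\g/\C Q$. This operator is homogeneous and has square zero. Hence $\g/\C Q$ has a basis of weight vectors that consists of pairs $\{v,[Q,v]\}$ and of representatives of a basis of $N_i$. Such a basis contains a multiple of each $Q_j$ with $j\neq i$, because $Q_j$ spans the odd vectors of its weight. So we may use it to describe $B$.

Then $(B,L)$ is the tensor product of the span of the $N_i$-monomials (up to a fixed monomial factor), on which $L=0$, and of one complex for each pair. A pair gives a commuting generator $\zeta'$ and an anticommuting generator $\psi$. Its complex is
\[
\Lambda[\psi]\otimes\C[\zeta']\qquad\text{or}\qquad\Lambda[\psi]\otimes\big(\C[\zeta'^{\pm1}]/\C[\zeta']\big),
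\]
with differential a non-zero multiple of $\zeta'\de_\psi$ or of $\psi\de_{\zeta'}$. For either differential, the cohomology of the first complex is spanned by $1$, and that of the second by $\psi\zeta'^{-1}$. The second complex occurs only finitely many times. The K\"unneth formula now gives the result, since the homology of $Q$ on $V$ is a subquotient of $V$.
\end{proof}

\begin{proposition}\label{compare}
For all $q$ and $w$ we have
\[
\big|\dim H^q(\g;V)_w-h_w^{q-s}(\cS)\big|\leq\exp\Big(C(1+|w|+|q|)^{\frac{m-1}m}\Big).
\]
\end{proposition}
\begin{proof}
The space $N_i$ differs from the homology of $\ad Q_i$ on $\g$ by one dimension. So Lemma \ref{drop} allows us to apply Lemma \ref{count} to the $N_i$-monomials, with the grading $\ell_i$ and $e=m-1$. In Lemma \ref{wall} we have $\ell_i(b_0bv)=w+r_iq$, and $r$ is determined by $b$ and $q$. Hence $h^q_w(\cL_i)$ satisfies a bound of the stated form. By \eqref{ses},
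\[
|h^q_w(\cC_{i-1})-h^{q-1}_w(\cC_i)|\leq h^{q-1}_w(\cL_i)+h^q_w(\cL_i).
\]
It remains to combine these inequalities for $i=1,\dots,s$.
\end{proof}

\section{The Euler characteristic}

The Euler characteristic of $\cS_w$ vanishes because of the generators dual to $\tor$, so we remove them. Let $\bar\cS_w\subset\cS_w$ be the span of the basis vectors that do not involve these generators. It is the common kernel of the $\iota_h$, and hence a subcomplex. Let $\chi_w$ be its Euler characteristic.

\begin{lemma}\label{gysin}
We have $|\chi_w|\leq\big(C(1+|w|)\big)^{\dim\tor}h_w(\cS)$.
\end{lemma}
\begin{proof}
Let $\iota_1,\iota_2,\dots$ be the contractions with a basis of $\tor$. They anticommute with $D$ on $\cS_w$. Let $A_j\subset\cS_w$ be the common kernel of $\iota_1,\dots,\iota_j$. The map $\iota_j:A_{j-1}\to A_j$ is surjective, has degree $-1$, and has kernel $A_j$. This gives exact sequences
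\[
H^{q-2}(A_j)\to H^q(A_j)\to H^q(A_{j-1}).
\]
So $\dim H^q(A_j)\leq\sum_{a\geq0}\dim H^{q-2a}(A_{j-1})$. By Lemma \ref{finite}(b), only $O(1+|w|)$ degrees occur. Thus $\dim H^*(A_j)\leq C(1+|w|)\dim H^*(A_{j-1})$, and the last $A_j$ is $\bar\cS_w$.
\end{proof}

We now describe the generating function of the $\chi_w$. We do so in a form which also covers a second application.

\begin{definition}\label{adm}
A Laurent series $\chi(t)$ is \emph{admissible} if
\[
\chi(t)=\CT\big(R(z)\,h(t,z)\,Z(t,z)\big),
\]
where $\CT$ is the constant term in $z$ and the three factors are as follows.
\begin{itemize}
\item[(i)] $R=\prod_\alpha(1-z^\alpha)\prod_\beta(1+z^\beta)^{-1}$. Here $\alpha$ runs over the roots of the even part of $\g_0$, and $\beta$ over a finite, possibly empty, list of weights with $\beta(\eta)>0$. The factor $(1+z^\beta)^{-1}$ is expanded in powers of $z^\beta$.
\item[(ii)] $h=P(t,z)\prod_l(1-u_l)^{-\epsilon}$, where $\epsilon\in\{0,1\}$ and $P$ is a Laurent polynomial with $P(1,1)\neq0$.
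\item[(iii)] $Z=\prod_{f_0}(1-t^kz^\alpha)\prod_{f_1}(1+t^kz^\alpha)^{-1}$. The products run over the terms of two $\mathcal W$-invariant sums $f_0,f_1$ of monomials $t^kz^\alpha$ with $k\geq1$. These sums differ from $\ch\g_{\bar0}$ and $\ch\g_{\bar1}$, respectively, by Laurent polynomials.
\end{itemize}
\end{definition}

\begin{lemma}\label{isadm}
The series $\sum_w\chi_wt^w$ is admissible.
\end{lemma}
\begin{proof}
Consider the character of the span of the basis vectors of $\cS$ that involve no generator dual to $\tor$, counted with the sign $(-1)^{\deg}$. It is a product, and we must take its constant term in $z$. A generator of weight $x=t^kz^\alpha$ contributes $1-x$ if it anticommutes. It contributes $(1+x)^{-1}$ if it commutes and has $\gamma>0$, and $-x^{-1}(1+x^{-1})^{-1}$ if it is one of the $\zeta_i$. For anticommuting generators with $k<0$ we write $1-x=-x(1-x^{-1})$.

Up to a signed monomial, the generators of level $0$ then give $R$ and the others give $Z$. This monomial times $\ch V$ is $h$, by Lemma \ref{chV}.
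\end{proof}

\section{The fundamental estimate}

Let $\chi(t)$ be an admissible series. Put $\varphi=\pi/(m+1)$ and $\tau=\tan\varphi$. In this section
\[
t=e^{-\delta(1+\ii\tau)},\quad\delta\to0^+,\qquad\text{and}\qquad B=\nu^{-m}\,p(1)\cos^{m+1}\varphi>0.
\]
The following inequality explains the choice of this ray.

\begin{lemma}\label{trig}
For real $v_1,\dots,v_m$ we have $-\re\prod_l(1+\ii v_l)^{-1}\leq\cos^{m+1}\varphi$. Equality holds only if all $v_l$ equal $\tau$ or all equal $-\tau$.
\end{lemma}
\begin{proof}
Write $v_l=\tan\vartheta_l$ with $|\vartheta_l|<\pi/2$. The left-hand side is $-\cos(\sum\vartheta_l)\prod\cos\vartheta_l$, and we may assume it is positive. Then there is $\vartheta_0$ with $|\vartheta_0|<\pi/2$ such that $\vartheta_0+\dots+\vartheta_m$ is an odd multiple of $\pi$, and the left-hand side equals $\prod_{l=0}^m\cos\vartheta_l$. The mean of the $|\vartheta_l|$, $0\leq l\leq m$, is at least $\varphi$. The claim follows because $\log\cos$ is strictly concave and decreasing on $[0,\pi/2)$.
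\end{proof}

Expanding the logarithm, we have
\begin{equation}\label{logZ}
\delta^m\log Z(t,z)=-\sum_{j\geq1}\frac{\delta^m}j\big(f_0+(-1)^{j+1}f_1\big)(t^j,z^j).
\end{equation}
We shall use the elementary bound
\begin{equation}\label{sum}
\sum_{k\geq1}k^{m-1}(xk)^ee^{-xk}\leq C_e\,x^{-m}\qquad(x>0,\ e\geq0).
\end{equation}
Together with \eqref{bounds}, it shows that the $j$-th term of \eqref{logZ} is $O(j^{-m-1})$, uniformly in $z$ and $\delta$. It also shows that each derivative of $\log Z$ on $T$ is bounded by a power of $\delta^{-1}$.

Near $z=1$ we use coordinates $(a,\theta)$, where $z_l=e^{\ii\nu\delta a_l}$ on $T'$ and $y=e^{\ii\theta}$ on $T''$. The vector $a$ ranges over a subspace of $\{a\in\R^m\mid\sum a_l=0\}$. Let $\Phi_\delta(a,\theta)$ be the function \eqref{logZ} in these coordinates.

\begin{lemma}\label{local}
The gradient of $\Phi_\delta$ vanishes at the origin. As $\delta\to0$, the functions $\Phi_\delta$ converge in $C^2$, on compact sets, to a function $\Phi$ with $\re\Phi(0,0)=B$ and
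\[
\Phi(a,\theta)=\Phi(0,0)-\sigma'|a|^2-\sigma''|\theta|^2+o(|a|^2+|\theta|^2),\qquad\re\sigma',\ \re\sigma''>0.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\mathcal W$-invariance. We have $u_l=e^{-\nu\delta(1+\ii\tau-\ii a_l)}$. So by \eqref{char} the $j$-th term of \eqref{logZ} converges, with all its derivatives, to
\[
-\nu^{-m}j^{-m-1}p_j(e^{\ii\theta})\prod_l(1+\ii\tau-\ii a_l)^{-1}.
\]
On a monomial $t^{jk}z^{j\alpha}$, a derivative in $a$ produces a factor $O(j\delta k)$ and a derivative in $\theta$ a factor $O(j)$, by \eqref{bounds}. By \eqref{sum}, the derivatives of order at most $2$ of the $j$-th term are therefore $O(j^{1-m})$. This is summable because $m\geq3$. Hence we have $C^2$ convergence to
\[
\Phi=-\nu^{-m}p(e^{\ii\theta})\prod_l(1+\ii\tau-\ii a_l)^{-1}.
\]
Since $(1+\ii\tau)^{-1}=e^{-\ii\varphi}\cos\varphi$ and $e^{-\ii m\varphi}=-e^{\ii\varphi}$, we get $\Phi(0,0)=\nu^{-m}p(1)e^{\ii\varphi}\cos^m\varphi$. Using $\sum a_l=0$ and Lemma \ref{pmax}, we find
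\[
\sigma'=\tfrac12|\Phi(0,0)|\,e^{-\ii\varphi}\cos^2\varphi,\qquad\sigma''=\rho\,|\Phi(0,0)|\,e^{\ii\varphi}.\qedhere
\]
\end{proof}

For small $r>0$, let $U_{\delta,r}\subset T$ be the set given by $|a|\leq r$, $|\theta|\leq r$.

\begin{lemma}\label{global}
For each small $r>0$ there is $B'<B$ such that $\delta^m\log|Z(t,z)|\leq B'$ for all $z\notin U_{\delta,r}$ and all small $\delta$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of pairs $(\delta,z)$, with $\delta\to0$ and $z\notin U_{\delta,r}$, along which $\liminf\delta^m\log|Z|\geq B$. Pass to a subsequence along which $z$ converges, say to $(z'_\infty,y_\infty)$, and each ratio $(1-u_l^j)/(\nu j\delta)$ converges in $\C\cup\{\infty\}$. A finite limit has the form $1+\ii v_{lj}$ with $v_{lj}$ real.

Fix $j$. If one of the $m$ limits is infinite, the $j$-th term of \eqref{logZ} tends to $0$, by \eqref{char}. If all are finite, then $(z'_\infty)^j=1$ and the term tends to
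\[
-\nu^{-m}j^{-m-1}p_j(y_\infty)\prod_l(1+\ii v_{lj})^{-1}.
\]
In both cases the real part of the limit is at most $\nu^{-m}j^{-m-1}p_j(y_\infty)\cos^{m+1}\varphi$, by Lemma \ref{trig} and because $p_j\geq0$. By dominated convergence,
\[
B\leq\lim\delta^m\log|Z|\leq\nu^{-m}p(y_\infty)\cos^{m+1}\varphi .
\]
Lemma \ref{pmax} now gives $y_\infty=1$, and equality must hold in every term.

Since $p_1(1)>0$, the limits for $j=1$ are finite, and the $v_{l1}$ are all $\tau$ or all $-\tau$. Finiteness means that $z$ has bounded coordinates $a$, with $v_{l1}=\tau-\lim a_l$. As $\sum a_l=0$, we conclude that $a\to0$. Hence $z\in U_{\delta,r}$ eventually, a contradiction.
\end{proof}

\begin{theorem}\label{saddle}
An admissible series $\chi(t)$ converges for $0<|t|<1$, and
\[
\lim_{\delta\to0}\delta^m\log\big|\chi(e^{-\delta(1+\ii\tau)})\big|=B.
\]
\end{theorem}
\begin{proof}
The coefficients of $R$ grow at most polynomially, so $R$ is a distribution of finite order on $T$. The series $hZ$ converges in $C^\infty(T)$ for $0<|t|<1$. Therefore $\chi(t)$ converges and equals $\langle R,hZ\rangle$.

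The product of $R$ with $\prod_\beta(1+z^\beta)$ is $\prod_\alpha(1-z^\alpha)$. So near $z=1$ the distribution $R$ is the smooth function given by its formula. Choose a smooth function $\psi$ supported in such a neighbourhood and equal to $1$ near $z=1$. Choose $r$ so small that $\psi=1$ on a neighbourhood of $U_{\delta,r}$ and
\begin{equation}\label{gauss}
\re\big(\Phi_\delta(a,\theta)-\Phi_\delta(0,0)\big)\leq-c(|a|^2+|\theta|^2)\qquad\text{on }U_{\delta,r},
\end{equation}
for all small $\delta$. This is possible by Lemma \ref{local}.

Each derivative of $hZ$ is bounded pointwise by $|Z|$ times a power of $\delta^{-1}$. By Lemma \ref{global}, both $\langle R,(1-\psi)hZ\rangle$ and the integral of $\psi RhZ$ outside $U_{\delta,r}$ are therefore $O(\delta^{-C}e^{B'\delta^{-m}})$, with $B'<B$.

It remains to integrate over $U_{\delta,r}$. Each root of the even part of $\g_0$ is trivial on $T'$ or on $T''$, and the roots come in opposite pairs. So on $U_{\delta,r}$ we have
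\[
R=\delta^{\deg\Pi'}\,\Pi'(a)\,\Pi''(\theta)\,R_1(z),
\]
where $\Pi',\Pi''$ are non-zero, non-negative homogeneous polynomials, and $R_1$ is smooth with $R_1(1)\neq0$. Also, $\delta^{m\epsilon}h$ is bounded on $U_{\delta,r}$, and has a non-zero limit as $\delta$, $a$ and $\theta$ tend to $0$.

Substitute $(a,\theta)\mapsto\delta^{m/2}(a,\theta)$. By \eqref{gauss}, Lemma \ref{local} and dominated convergence, the integral over $U_{\delta,r}$ equals
\[
Z(t,1)\,\delta^{e}\Big(C_0\int\Pi'(a)e^{-\sigma'|a|^2}da\int\Pi''(\theta)e^{-\sigma''|\theta|^2}d\theta+o(1)\Big)
\]
for some real $e$ and some $C_0\neq0$. By homogeneity, each of the two integrals is a positive number times a power of $\sigma'$ or $\sigma''$, so neither vanishes. (The second is $1$ if $T''$ is trivial.) Finally, $\delta^m\log|Z(t,1)|\to B$ by Lemma \ref{local}.
\end{proof}

\begin{corollary}\label{coeff}
Let $\sum a_wt^w$ be admissible, and suppose that $|a_w|\leq\exp(C_1w^{m/(m+1)})$ for large $w$. Then
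\[
\sum_{w\leq W}|a_w|\geq\exp\big(cW^{\frac m{m+1}}\big)\quad\text{for all large }W,
\]
and
\[
\limsup_{w\to\infty}\frac{\log|a_w|}{w^{m/(m+1)}}\geq(m+1)\,m^{-\frac m{m+1}}B^{\frac1{m+1}}.
\]
\end{corollary}
\begin{proof}
By Theorem \ref{saddle} we have $\sum|a_w|e^{-\delta w}\geq\exp((B-o(1))\delta^{-m})$. Take $\delta=2C_1W^{-1/(m+1)}$. The terms with $w>W$ are at most $e^{-\delta w/2}$, so their sum is $O(\delta^{-1})$. As $a_w=0$ for $w\ll0$, the first claim follows.

The maximum over $w>0$ of $(m+1)m^{-m/(m+1)}B_1^{1/(m+1)}w^{m/(m+1)}-\delta w$ is $B_1\delta^{-m}$. So if the second claim failed, we would have $\sum|a_w|e^{-\delta w}\leq\exp((B_1+o(1))\delta^{-m})$ for some $B_1<B$, a contradiction.
\end{proof}

\section{The case of $E(5,10)$}

In this section $\g=E(5,10)$. Then $s=10$ and the $Q_i$ are the forms $dx_a\wedge dx_b$, all of square zero. We can determine the spaces $N_i$ exactly.

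\begin{lemma}\label{ham}
Let $Q=dx_1\wedge dx_2$. The homology of $\ad Q$ on $\g$ is purely even. It is represented by the Hamiltonian vector fields in the indeterminates $x_1,x_2$.
\end{lemma}
\begin{proof}
Call a vector field vertical if it is a combination of $\de_3,\de_4,\de_5$. If $X=\sum X_l\de_l\in\g_{\bar0}$ commutes with $Q$, then $X_1dx_2-X_2dx_1=df$ for a series $f$, which cannot depend on $x_3,x_4,x_5$. So $X$ is the sum of a Hamiltonian field in $x_1,x_2$ and a vertical divergence-free field.

For a $1$-form $\beta=\sum\beta_ldx_l$, the field $[Q,d\beta]$ is the curl of $(\beta_3,\beta_4,\beta_5)$ in the variables $x_3,x_4,x_5$. By the Poincar\'e lemma with parameters, these curls are exactly the vertical divergence-free fields.

If the curl vanishes, we can change $\beta$ by an exact form so that $\beta=\beta_1dx_1+\beta_2dx_2$. Choose $X_3$ such that $X=\beta_2\de_1-\beta_1\de_2+X_3\de_3$ is divergence-free. Then $d\beta=[X,Q]$. Since every closed $2$-form is exact, the odd homology vanishes.
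\end{proof}

\begin{proposition}\label{total}
For $w\ll0$ we have $H^*(\g;V)_w=0$. For every $w$ the space $H^*(\g;V)_w$ is finite-dimensional, and
\[
\big|\dim H^*(\g;V)_w-h_w(\cS)\big|\leq\exp\big(C(1+|w|)^{2/3}\big).
\]
\end{proposition}
\begin{proof}
By \eqref{ses} and Lemma \ref{finite}(b), it is enough to show that $h_w(\cL_i)$ satisfies this bound and vanishes for $w\ll0$. We may number the indeterminates so that $Q_i=dx_1\wedge dx_2$. Since $Q_i\in[Q_i,\tor]$, Lemma \ref{ham} shows that $N_i$ is spanned by the Hamiltonian fields and one element of $\tor$. In particular, the $N_i$-monomials involve only anticommuting generators.

Let $\eta'\in\tor$ have the eigenvalues $\frac12,\frac12,-\frac13,-\frac13,-\frac13$ on $x_1,\dots,x_5$, and put $\gamma'(k,\alpha)=k+\alpha(\eta')$. Then $\gamma'(\zeta_i)=0$, and $\gamma'=w$ on $(\cL_i)_w$. The fields with Hamiltonian of degree $d\geq1$ form a space of dimension $d+1$, on which $\gamma'=\frac52(d-2)$. Each $\de_l$ increases $\gamma'$ on $V$, by $\frac52$ or $\frac53$.

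By Lemma \ref{count} with $e=2$, there are at most $\exp(C(1+|w|)^{2/3})$ products $b_0bv$ as in Lemma \ref{wall} with $\gamma'=w$, and there are none for $w\ll0$. For each of them, at most one exponent $r$ gives $T$-weight $0$. The claim follows from Lemma \ref{wall}.
\end{proof}

For a dominant weight $\lambda$ of $\mathfrak{sl}_5$, put
\[
E^q(\lambda,V)_w=\Hom_{\g_0}\big(F(\lambda),H^q(\g_+;V)_w\big).
\]
By Shapiro's lemma, these are the graded components of the Ext groups from $M(\lambda)$ to $V$, relative to $\g_0$. For $w>0$, the space $E^0(\lambda,M(\mu))_w$ is the space of singular vectors of weight $\lambda$ and degree $w$ in the sense of \cite{CCK1}.

\begin{lemma}\label{ext}
The space $E^*(\lambda,V)_w$ is finite-dimensional, and zero for $w\ll0$. The series $\sum_{w,q}(-1)^q\dim E^q(\lambda,V)_w\,t^w$ is admissible.
\end{lemma}
\begin{proof}
All generators dual to $\g_+$ have positive level, which gives the first claim. For the second, compute the Euler characteristic on cochains and apply Weyl's integration formula. We obtain the expression in Definition \ref{adm}, with no weights $\beta$, with $h=\frac1{120}\ch F(\lambda)\ch V$, and with $f_0,f_1$ the characters of the even and odd parts of $\g_+$.
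\end{proof}

\section{Conclusions}

We can now assemble the results of the previous sections.

\begin{theorem}\label{main1}
Let $\g$ be one of the following Lie superalgebras:
\begin{itemize}
\item $E(5,10)$, with $m=5$;
\item $SHO(m|m)$, with $m\geq3$;
\item $H(m|n)$, with $m\geq4$ even and $n\geq1$.
\end{itemize}
There are $c,C>0$ such that, for all large $N$,
\[
\exp\big(cN^{\frac m{m+1}}\big)\leq\sum_{q\leq N}\sum_{w\leq N}\dim H^q(\g)_w\leq\exp\big(CN^{\frac m{m+1}}\big).
\]
\end{theorem}
\begin{proof}
The grading $w+4q$ is positive on all generators $c^a$. So the upper bound holds already for cochains, by Lemma \ref{count}.

By Lemmas \ref{finite}(b) and \ref{isadm}, Corollary \ref{coeff} applies to the numbers $\chi_w$. With Lemma \ref{gysin} it gives
\[
\sum_{w\leq W}h_w(\cS)\geq\exp\big(cW^{\frac m{m+1}}\big)
\]
for large $W$. By Lemma \ref{finite}(b), only pairs $(q,w)$ with $|q|+|w|\leq CW$ contribute to this sum. By Proposition \ref{compare}, replacing each $h^q_w(\cS)$ by $\dim H^{q+s}(\g)_w$ changes the sum by at most $\exp(CW^{(m-1)/m})$. This is negligible, since $\frac{m-1}m<\frac m{m+1}$. Taking for $W$ a small fixed multiple of $N$ gives the lower bound.
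\end{proof}

\begin{theorem}\label{main2}
Let $\g=E(5,10)$, let $V$ be a non-zero finite $\g$-module, and let $\lambda$ be a dominant weight of $\mathfrak{sl}_5$. Let $b_w$ denote either $\dim H^*(\g;V)_w$ or $\dim E^*(\lambda,V)_w$. Then all $b_w$ are finite, $b_w=0$ for $w\ll0$, and there are $c,C>0$ such that
\[
\exp(cN^{5/6})\leq\sum_{w\leq N}b_w\leq\exp(CN^{5/6})
\]
for all large $N$. Moreover,
\[
\frac{\sqrt3}2\,\kappa\leq\limsup_{w\to\infty}\frac{\log b_w}{w^{5/6}}\leq\kappa,\qquad\text{where }\kappa=\frac{3\pi}{5\cdot12^{1/6}}=1.24\ldots
\]
\end{theorem}
\begin{proof}
Finiteness and vanishing were proved in Proposition \ref{total} and Lemma \ref{ext}. Put
\[
A=2^{-5}p(1)=\frac14\sum_{j\text{ odd}}j^{-6}=\frac{\pi^6}{3840}.
\]
Then $\kappa=6\cdot5^{-5/6}A^{1/6}$ and $B=A\cos^6(\pi/6)$.

Let $d_w$ be the dimension of $\cS_w$ in the first case, and of the space of cochains of $\g_+$ of level $w$ with values in $V$ in the second. Up to a factor of polynomial size, $\sum d_we^{-\delta w}$ is at most
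\[
\prod_{f_0}(1+e^{-\delta k})\prod_{f_1}(1-e^{-\delta k})^{-1}.
\]
By \eqref{char}, both $f_0(e^{-\delta},1)$ and $f_1(e^{-\delta},1)$ are asymptotic to $4(2\delta)^{-5}$. Expanding as in \eqref{logZ}, we see that the logarithm of the product is asymptotic to $A\delta^{-5}$. Thus $\log d_w\leq(A+o(1))\delta^{-5}+\delta w$. Taking $\delta=(5A/w)^{1/6}$ gives $\log d_w\leq(\kappa+o(1))w^{5/6}$. Both upper bounds follow, using Proposition \ref{total} in the first case.

For the lower bounds, apply Corollary \ref{coeff} to the admissible series of Lemma \ref{isadm} or of Lemma \ref{ext}, and note that $6\cdot5^{-5/6}B^{1/6}=\frac{\sqrt3}2\kappa$. In the second case the coefficients are at most $b_w$ in absolute value. In the first case, Lemma \ref{gysin} and Proposition \ref{total} bound them by a polynomial in $w$ times $b_w+\exp(Cw^{2/3})$, for large $w$.
\end{proof}

\begin{corollary}
For each $\g$ in Theorem \ref{main1}, the algebra $H^*(\g)$ is non-zero in infinitely many degrees and is not finitely generated. For $E(5,10)$ and any two dominant weights $\lambda,\mu$, the space $E^q(\lambda,M(\mu))$ is non-zero for infinitely many $q$.
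\end{corollary}
\begin{proof}
The space of cochains of bounded degree and of level at most $N$ has dimension polynomially bounded in $N$. The same is true of the part of degree at most $N$ of a finitely generated supercommutative algebra whose part of degree $0$ is $\C$. Both bounds are incompatible with the lower bounds in Theorems \ref{main1} and \ref{main2}.
\end{proof}

\end{document}
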